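\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hM}{\widehat M}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
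\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sign}{sign}

\title{Anosov flows preserving a geometric structure of reductive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Anosov flows on closed manifolds which preserve a geometric structure modelled on a reductive homogeneous space. Up to finite covers and a canonical time change, they are the geodesic flows of negatively curved locally symmetric spaces. We do not assume that the stable and unstable bundles are smooth, that the flow is contact, or that the structure is complete. The main step needs only nonuniform hyperbolicity. It shows that the Oseledets splitting is real analytic, and that no diffeomorphism preserving such a structure has all its Lyapunov exponents nonzero on a set of positive volume. We apply these results to pseudo-Riemannian space forms and to closed manifolds modelled on $\SL(n,\R)/\SL(n-1,\R)$.
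\end{abstract}

\maketitle

\section{Introduction}

The geodesic flow of a closed locally symmetric space of negative curvature is Anosov, and it preserves a great deal of geometry. The unit tangent bundle carries an invariant contact form, an invariant affine connection and an invariant pseudo-Riemannian metric. All three come from an atlas with values in a homogeneous space, in which the flow acts by elements of a Lie group.

Gromov \cite{Gro88} and D'Ambra--Gromov \cite{DG91} proposed that chaotic dynamics and a rigid geometric structure should coexist so rarely that the examples can be classified. For Anosov flows this has been carried out when the structure includes the stable and unstable bundles, that is, when these bundles are smooth. Ghys \cite{Ghy87} treated dimension three. Following Kanai \cite{Kan88}, Benoist--Foulon--Labourie \cite{BFL92} showed that contact Anosov flows with smooth splitting are essentially the geodesic flows above. Benoist--Labourie \cite{BL93} and Fang \cite{Fan05} obtained related classifications under the same smoothness hypothesis.

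The problem that remains is to remove this hypothesis. It is already present when the structure is locally homogeneous, with model $G/H$. If $H$ is compact, the structure is complete, and one is in the algebraic setting studied by Tomter \cite{Tom70}. If $H$ is not compact, the derivative of the flow is an $H$-valued cocycle about which nothing is known in advance. The unstable bundle could then be a merely continuous field of subspaces, moving in a flag variety of $H$. The theory of Clifford--Klein forms does not apply either, because completeness is unknown even for closed locally symmetric spaces (see \cite{MO26}).

In this article we solve the problem for all models of reductive type. These include the quotients of a real reductive algebraic group by a reductive algebraic subgroup; see Definition \ref{def:red}. A \emph{$(G,G/H)$-manifold} has an atlas with values in $G/H$ whose coordinate changes are locally given by elements of $G$. An \emph{automorphism} is a diffeomorphism which is locally given by elements of $G$ in these charts. The generator of a flow of automorphisms is given in a chart by an element $Y\in\g$, well defined up to conjugation.

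Throughout, $G/H$ is of reductive type and $M$ is a closed connected $(G,G/H)$-manifold of positive dimension.

\begin{introthm}\label{A}
Let $\phi^t$ be an Anosov flow of automorphisms of $M$, with generator $X$.
\begin{enumerate}
\item The strong stable and strong unstable bundles are real analytic, and $X$ is the Reeb field of a contact form.
\item The centralizer of $Y$ in $\g$ has an open orbit in $G/H$. It equals $\fs\oplus\R Y$, where $\fs$ is simple of real rank one.
\item There is a closed one-form $\beta$ with $1+\beta(X)>0$ such that, up to finite covers, the flow of $X/(1+\beta(X))$ is smoothly conjugate to the geodesic flow of a closed locally symmetric space of negative curvature.
\end{enumerate}
\end{introthm}

Part (3) follows from part (1) and \cite{BFL92}; the new content is in parts (1) and (2). The analyticity of the splitting does not depend on uniform hyperbolicity. The manifold $M$ has a canonical volume, invariant under all automorphisms, so Lyapunov exponents are defined almost everywhere.

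\begin{introthm}\label{B}
Let $\phi^t$ be a flow of automorphisms of $M$, with generator $X$. Suppose that the set $E$ of points where $X\neq0$ and the Oseledets space of exponent zero is $\R X$ has positive volume. Then, on a finite cover of $M$, there are finitely many invariant real analytic splittings
\[
TM=E^-\oplus\R X\oplus E^+
\]
such that at almost every point of $E$ one of them is the Oseledets splitting into stable, neutral and unstable directions.
\end{introthm}

In discrete time there are no examples at all.

\begin{introthm}\label{C}
Every automorphism of $M$ has a zero Lyapunov exponent at almost every point. In particular, no automorphism of $M$ is Anosov.
\end{introthm}

\subsection{Applications}

Klingler \cite{Kli96} proved that closed Lorentzian manifolds of constant curvature are complete. The next statement holds in every signature, with no completeness assumption.

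\begin{introthm}\label{D}
A closed pseudo-Riemannian manifold of constant nonzero curvature which carries an Anosov flow of isometries is, up to the sign of the metric, an anti-de Sitter three-manifold.
\end{introthm}

Our second application concerns the space
\[
\SL(n,\R)/\SL(n-1,\R)=\{(v,\alpha)\in\R^n\times(\R^n)^*\mid\alpha(v)=1\}.
\]
Every closed manifold modelled on it inherits the flow $(v,\alpha)\mapsto(e^tv,e^{-t}\alpha)$. For $n\geq3$ this space has no compact quotient; see Kassel--Tholozan \cite{KT24} and Kassel--Morita--Tholozan \cite{KMT26}. Those results concern complete structures. The methods of Labourie--Mozes--Zimmer \cite{LMZ95} allow incomplete ones, but they need a centralizer of higher rank.

\begin{introthm}\label{E}
Let $n\geq3$ and let $M$ be a closed manifold modelled on $\SL(n,\R)/\SL(n-1,\R)$. Then its canonical flow is not Anosov. At almost every point, either zero is a multiple Lyapunov exponent, or the unstable Oseledets space is the tangent space of the leaf $\{\alpha=\mathrm{const}\}$.
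\end{introthm}

\subsection{On the proof of Theorems \ref{B} and \ref{C}: exact volume forms}

The Lyapunov exponents define a nilpotent subalgebra $\n\subset\g$ and a flag variety of $H$. The associated flag bundle over $M$ is compact, and it carries a smooth foliation modelled on $N/(N\cap H)$. This foliation exists however irregular the Oseledets splitting is. If the unstable space is not $H$-invariant, a theorem of Kostant \cite{Kos61} shows that the volume form of the leaves has a bounded primitive. This is incompatible with the expansion of the leaves.

Exact volume forms obstruct closed $(G,G/H)$-manifolds in the work of Kobayashi--Ono \cite{KO90}, Benoist--Labourie \cite{BL92} and Morita \cite{Mor15}. We use the same principle along the unstable directions only, in the spirit of the currents of Ruelle--Sullivan \cite{RS75}. That brackets of unstable directions constrain a measure of large entropy is also the idea behind the high entropy method of Einsiedler--Katok \cite{EK03}. Our argument needs just one transformation.

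\subsection{On the proof of Theorem \ref{A}: a Weyl reflection}

Once the splitting is homogeneous, the horospherical vector fields on the frame bundle are complete, by the contraction argument used in \cite{BFL92}. Three of their flows compose to a Weyl reflection. This reflection sends a long orbit segment to another one, and in higher rank the new segment violates the Anosov condition.

\subsection{Beyond the reductive Anosov case}

We do not treat non-reductive models, where suspensions of toral automorphisms give further examples, nor rigid structures which are not locally homogeneous everywhere. We also do not decide whether a closed manifold modelled on $\SL(n,\R)/\SL(n-1,\R)$ exists. Theorem \ref{E} only restricts its dynamics.

\subsection{Roadmap}

Section \ref{sec:prelim} fixes notation and records the forms of the theorems of Oseledets and Kostant that we need. Section \ref{sec:hom} proves that the unstable space is homogeneous, and deduces Theorem \ref{C}. Section \ref{sec:flows} contains the proofs of Theorems \ref{B} and \ref{A}. Theorems \ref{D} and \ref{E} are proved in Section \ref{sec:ex}.

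\section{Preliminaries and Background}\label{sec:prelim}

\subsection*{Notation}
We write $\theta(U)=-U^{\mathsf T}$ for a real matrix $U$. For a $\theta$-stable Lie algebra $\g$ of matrices, $\mathfrak k$ and $\p$ are its antisymmetric and symmetric parts, and $\fz$ is its center. Let $B$ be the Killing form on $[\g,\g]$, extended orthogonally by the trace form on $\fz$. Then $-B(U,\theta U')$ is an inner product. Standard facts on real reductive groups can be found in \cite{Kna02}.

\subsection{Reductive geometric structures}

\begin{definition}\label{def:red}
A closed subgroup $G<\GL(d,\R)$ is \emph{self-adjoint} if $G=K\exp\p$ with $K=G\cap\mathrm O(d)$. The space $G/H$ is \emph{of reductive type} if $G$ and $H$ are self-adjoint and $G$ acts effectively on $G/H$.
\end{definition}

Write $H=K_H\exp\p_H$, and let $\q$ be the $B$-orthogonal complement of $\h$. It is $H$-invariant and $\theta$-stable, and $\g=\h\oplus\q$. Fix maximal abelian subspaces $\fa_H\subset\p_H$ and $\fa\subset\p$ with $\fa_H\subset\fa$.

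Pulling back $G\to G/H$ by the charts gives a principal $H$-bundle $P\to M$. The Maurer--Cartan form gives an equivariant form $\omega\colon TP\to\g$, which is an isomorphism at each point and satisfies $d\omega+\frac12[\omega,\omega]=0$. Since the action is effective, an automorphism $f$ of $M$ lifts to a bundle automorphism $F$ of $P$ with $F^*\omega=\omega$, and flows lift to flows.

We have $TM=P\times_H\q$, so $B$ defines an invariant pseudo-Riemannian metric and an invariant volume on $M$. The bundle
\[
\g_M=P\times_H\g
\]
contains $TM$ as a summand. It has a flat connection, equal to $d+\ad(s^*\omega)$ in a local section $s$ of $P$. The map $F$ acts on $\g_M$ by $[p,U]\mapsto[F(p),U]$. This action preserves the connection and restricts to $df$ on $TM$.

Our statements are unaffected by passing to a finite cover of $M$ or to an iterate of $f$. We therefore assume that $H$ and $P$ are connected. We fix a smooth reduction $P_K\subset P$ to $K_H$. It is compact, and it defines a Euclidean metric on $\g_M$.

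\subsection{Lyapunov exponents}

For $\lambda\in\fa_H$, decompose
\[
\g=\n^-\oplus\g^0\oplus\n,\qquad \q=\q^-\oplus\q^0\oplus\q^+
\]
according to the sign of the eigenvalues of $\ad\lambda$. Put $\h^0=\h\cap\g^0$ and $\n_H=\h\cap\n$, so that $\n=\n_H\oplus\q^+$. Only finitely many such decompositions occur. We call the decomposition the \emph{type} of $\lambda$.

The following form of Oseledets' theorem \cite{Ose68} is well known; compare \cite{Kai89}.

\begin{lem}\label{lem:met}
For almost every $x\in M$ there are a frame $p\in P_x$ and $\lambda\in\fa_H$ with the following properties.
\begin{enumerate}
\item In the frame $p$, the Oseledets splitting of $\g_M$ is the eigenspace decomposition of $\ad\lambda$, and the exponents are the eigenvalues.
\item If $W\subset\g$ is complementary to $\n^-\oplus\g^0$, then the inverse of the restriction of $F^k$ to $[p,W]$ tends to zero in norm as $k\to+\infty$.
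\end{enumerate}
\end{lem}

\begin{proof}
Take $p_0\in P_K$ over $x$ and write $F^k(p_0)=p_kh_k$ with $p_k\in P_K$. By Oseledets' theorem, the operators $(\Ad(h_k)^*\Ad(h_k))^{1/2|k|}$ converge as $k\to\pm\infty$. They lie in the closed set $\exp(\ad\p_H)$, so the limits are $\exp(\ad\Lambda^\pm)$ with $\Lambda^\pm\in\p_H$.

The forward and backward filtrations are defined by the eigenspaces of $\ad\Lambda^\pm$. Each is unchanged when $\Lambda^\pm$ is conjugated by an element of the parabolic subgroup of $H$ stabilizing that filtration. By the Bruhat decomposition, such conjugations move $\Lambda^+$ and $\Lambda^-$ into a common conjugate of $\fa_H$. Both filtrations, hence their intersections, are then sums of weight spaces. This gives (1).

The span of the expanding singular directions of $\Ad(h_k)$ converges to the orthogonal complement of the sum of the Oseledets spaces of nonpositive exponent. So it sees a definite part of every vector in $[p,W]$. This gives (2).
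\end{proof}

We call $p$ an \emph{adapted frame}, and say that $x$ has the type of $\lambda$.

\subsection{Kostant's Laplacian}

Let $d$ be the Chevalley--Eilenberg differential on $\Lambda\n^*$, and let $d^*$ be its adjoint for our inner product. When $\Lambda\n^*$ is identified with $\Lambda\n$ by the inner product, $d^*$ becomes, up to sign, the boundary operator
\begin{equation}\label{eq:bdry}
\partial(U_1\wedge\dots\wedge U_m)=\sum_{i<j}(-1)^{i+j}[U_i,U_j]\wedge U_1\wedge\cdots\widehat{U_i}\cdots\widehat{U_j}\cdots\wedge U_m .
\end{equation}

\begin{prop}[{Kostant \cite[Thm.~5.7]{Kos61}}]\label{prop:kostant}
The operator $dd^*+d^*d$ acts by a scalar on each isotypic component of $\Lambda\n^*\otimes\mathbb C$ under the Levi subalgebra $\g^0$.
\end{prop}

\section{Homogeneity of the Unstable Space}\label{sec:hom}

In this section we fix an automorphism $f$, with lift $F$, and an element $\lambda\in\fa_H$ with $m=\dim\q^+>0$.

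\subsection{The flag bundle and its foliation}

Let $C$ be the centralizer of $\lambda$ in $H$, and put $N_H=\exp\n_H$. The parabolic subgroup $Q=CN_H$ of $H$ preserves $\n$ and $\n_H$. We consider the closed manifold $\hM=P/Q$ and the vector bundles
\[
\mathcal N=P\times_Q\n,\qquad \mathcal F=P\times_Q(\n/\n_H)\subset T\hM .
\]
The map $F$ acts on all three, and $\mathcal F$ is an equivariant quotient of $\mathcal N$. We give $\mathcal N$ the metric induced from $\g_M$.

Let $\Omega\in\Lambda^m\n^*$ be the pullback of a volume element of $\n/\n_H$. Since $\n_H$ acts on $\n/\n_H$ with zero trace, $d\Omega=0$. The group $C$ acts on $\Omega$ by a character.

The multiplication $(K_HC)\times N_H\to H$ is a diffeomorphism. Hence $P'=P_KC$ is a global cross-section for the action of $N_H$ on $P$, and $P'\to\hM$ is a principal $C$-bundle. The distribution $\omega^{-1}(\n)$ is integrable and transverse to $P'$. So
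\[
\mathcal W=TP'\cap\omega^{-1}(\n)
\]
is an integrable, $C$-invariant distribution on $P'$, and it projects isomorphically onto $\mathcal F$. In particular, $\mathcal F$ is integrable.

A local section $s$ of $P\to\hM$ over a connected open piece of a leaf of $\mathcal F$ is \emph{horospherical} if $s^*\omega$ takes values in $\n$. The leaves of $\mathcal W$ provide such sections. For $\eta\in\Lambda\n^*$, let $\eta_s$ be the form obtained by evaluating $\eta$ on $s^*\omega$. The Maurer--Cartan equation gives $d(\eta_s)=(d\eta)_s$.

\begin{lem}\label{lem:div}
The form $\Omega_s$ is a volume form on the leaf. Up to a constant factor, it does not depend on the horospherical section $s$.
\end{lem}

\begin{proof}
The first claim holds because $s^*\omega$ induces an isomorphism from $\mathcal F$ to $\n/\n_H$. If $s'=sq$ is another horospherical section, with $q$ taking values in $Q$, then
\[
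s'^*\omega=\Ad(q)^{-1}s^*\omega+q^{-1}dq .
\]
Thus $q^{-1}dq$ takes values in $\n_H$, and $q$ is constant modulo $N_H$. So the determinant of $\Ad(q)$ on $\n/\n_H$ is constant.
\end{proof}

For a smooth section $V$ of $\mathcal F$, let $\dv V$ be its divergence along the leaves with respect to $\Omega_s$. By Lemma \ref{lem:div} this is a well defined smooth function on $\hM$. Since $F$ maps horospherical sections to horospherical sections, $\dv$ commutes with pullback by $F$.

The flat connection of $\g_M$ preserves $\mathcal N$ along the leaves, as one sees in a horospherical section. So $\mathcal N$ has an $F$-invariant connection along $\mathcal F$.

\subsection{Bounded primitives}

\begin{lem}\label{lem:prim}
Suppose that $\Omega=d\eta$, where $C$ acts on $\eta\in\Lambda^{m-1}\n^*$ by the same character as on $\Omega$. Then $\mathcal F$ has a smooth section $V$ with $\dv V=1$.
\end{lem}

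\begin{proof}
Define a section $V'$ of $\mathcal W$ by requiring $\iota_{V'}\Omega_s=\eta_s$ on each leaf $s$ of $\mathcal W$. Right translation by an element of $C$ multiplies $\Omega_s$ and $\eta_s$ by the same constant. So $V'$ is $C$-invariant and descends to a section $V$ of $\mathcal F$. Finally, $d\,\iota_V\Omega_s=d\eta_s=\Omega_s$.
\end{proof}

The next lemma is the dynamical core of the argument. Let $\nu$ be a smooth positive probability density on $\hM$, and put
\[
r_k(z)=\log\bigl\|(F^k|_{\mathcal N_z})^{-1}\bigr\|,\qquad z\in\hM,\ k\geq 0 .
\]
We use the Hilbert--Schmidt norm here, so that $r_k$ is smooth.

\begin{lem}\label{lem:exp}
If $\mathcal F$ has a smooth section $V$ with $\dv V=1$, then the set
\[
\mathcal E=\{z\in\hM\mid r_k(z)\to-\infty\}
\]
has $\nu$-measure zero.
\end{lem}

\begin{proof}
Fix a Riemannian metric on $\hM$. The constants $A_i$ below do not depend on $k$.

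On sections $W$ of $\mathcal F$, the operator $\dv$ and the divergence $\dv_\nu$ with respect to $\nu$ obey the same Leibniz rule. Their difference is therefore a smooth section of $\mathcal F^*$. Since $\int\dv_\nu W\,d\nu=0$ and $\hM$ is compact,
\begin{equation}\label{eq:stokes}
\Bigl|\int_{\hM}\dv W\,d\nu\Bigr|\leq A_1\int_{\hM}|W|\,d\nu .
\end{equation}

Next we bound the derivative of $r_k$ along the leaves. Take a path in a leaf with initial velocity $W$. Trivialize $\mathcal N$ by parallel transport along this path and along its image under $F^k$. In these trivializations $F^k$ is a constant matrix, and only the metrics at the two ends vary. Hence
\begin{equation}\label{eq:dr}
|dr_k(W)|\leq A_2\bigl(|W|+|dF^k(W)|\bigr).
\end{equation}

Let $V_k$ be the pullback of $V$ by $F^k$. Then $\dv V_k=1$, and $dF^k(V_k)=V\circ F^k$ is bounded. As $\mathcal F$ is a quotient of $\mathcal N$, we also have $|V_k|\leq A_3e^{r_k}$.

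Choose a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $L\geq1$ put $\chi_k=\chi(r_k/L)$. On the support of $\chi_k$ we have $|V_k|\leq A_3e^{-L}$, so \eqref{eq:dr} gives $|d\chi_k(V_k)|\leq A_4/L$. Now
\[
\chi_k=\dv(\chi_kV_k)-d\chi_k(V_k),
\]
and \eqref{eq:stokes} yields
\[
\int_{\hM}\chi_k\,d\nu\leq A_1A_3e^{-L}+A_4/L .
\]
On $\mathcal E$ the functions $\chi_k$ tend to $1$. By Fatou's lemma, $\nu(\mathcal E)\leq A_1A_3e^{-L}+A_4/L$. Let $L\to\infty$.
\end{proof}

\subsection{The parabolic subalgebra}

\begin{thm}\label{thm:hom}
Suppose that the points of $M$ of the type of $\lambda$ form a set of positive volume, and that
\begin{equation}\label{eq:hyp}
\g^0\subset\h+\fz .
\end{equation}
Then $\q^+$ and $\q^-$ are $H$-invariant. Moreover, there is $Z\in\fa$ such that $\fl=\h+\fz$ is the kernel of $\ad Z$, and $\q^+$ is the sum of its positive eigenspaces.
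\end{thm}

\begin{proof}
We first show that $\nu(\mathcal E)>0$. Let $x$ have the type of $\lambda$, and let $p$ be an adapted frame at $x$. For $u\in\exp(\h\cap\n^-)$, the fiber of $\mathcal N$ at the point $puQ$ is $[p,\Ad(u)\n]$. The subspace $\Ad(u)\n$ is complementary to $\n^-\oplus\g^0$, so $puQ\in\mathcal E$ by Lemma \ref{lem:met}. These points fill an open subset of the fiber of $\hM$ over $x$, and Fubini's theorem gives the claim. By Lemmas \ref{lem:prim} and \ref{lem:exp}, the form $\Omega$ has no primitive as in Lemma \ref{lem:prim}.

By \eqref{eq:hyp}, the algebra $\g^0$ preserves $\n_H$. So $\Omega$ spans a one-dimensional $\g^0$-module. Proposition \ref{prop:kostant} and $d\Omega=0$ give
\[
dd^*\Omega=c\,\Omega
\]
for some $c\in\R$. The group $C$ is stable under transposition and commutes with $d$, so it commutes with $d^*$. If $c$ were nonzero, $c^{-1}d^*\Omega$ would be a primitive as in Lemma \ref{lem:prim}. Hence $c=0$, and $|d^*\Omega|^2=\langle dd^*\Omega,\Omega\rangle=0$.

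The orthogonal complement of $\n_H$ in $\n$ is $\q^+$. So $\Omega$ corresponds to $U_1\wedge\dots\wedge U_m$ for a basis $(U_i)$ of $\q^+$. Consider the component of \eqref{eq:bdry} in $\n_H\wedge\Lambda^{m-2}\q^+$. Its vanishing says that each bracket $[U_i,U_j]$ has zero component in $\n_H$. Thus
\[
[\q^+,\q^+]\subset\q^+ .
\]

By \eqref{eq:hyp} we have $\fl=\h\oplus\q^0$ and $[\h,\q^0]\subset\h\cap\q=0$. The invariance of $B$ now gives
\[
B([\h,\q^+],\q^+)=B(\h,[\q^+,\q^+])=0,\qquad B([\h,\q^+],\q^0)=B(\q^+,[\h,\q^0])=0 .
\]
The $B$-orthogonal complement of $\q^+\oplus\q^0$ in $\q$ is $\q^+$. So $[\h,\q^+]\subset\q^+$. Applying $\theta$ gives the same for $\q^-$. Since $H$ is connected, both subspaces are $H$-invariant.

Finally, $\mathfrak P=\fl\oplus\q^+$ is a subalgebra containing the parabolic subalgebra $\g^0\oplus\n$, and $\fa\subset\g^0$. So $\mathfrak P$ is the sum of the nonnegative eigenspaces of $\ad Z$ for some $Z\in\fa$. The kernel of $\ad Z$ is $\mathfrak P\cap\theta\mathfrak P=\fl$. The positive part is the orthogonal complement of $\fl$ in $\mathfrak P$, which is $\q^+$.
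\end{proof}

Theorem \ref{C} now follows from the argument of Benoist--Labourie \cite{BL92}.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that all exponents are nonzero on a set of positive volume. Then some type with $\q^0=0$ occurs on a set of positive volume. Here $\g^0\subset\h$, so Theorem \ref{thm:hom} applies with $\fl=\h$. It gives $Z\in\p_H$, central in $\h$, such that $\ad Z$ is invertible on $\q$.

The restriction of the one-form $B(Z,\omega)$ to $P_K$ is $K_H$-invariant. It vanishes on the fibers because $B(\p,\mathfrak k)=0$. So it descends to a one-form on $M$. Its differential is the two-form $(U,U')\mapsto-B([Z,U],U')$ on $\q$, which is nondegenerate. A closed manifold of positive dimension has no exact symplectic form, and we have a contradiction.
\end{proof}

\section{Flows}\label{sec:flows}

Let $\phi^t$ be a flow of automorphisms with generator $X$, and let $f=\phi^1$. Evaluating $\omega$ on the generator of the lifted flow gives an equivariant map $\hY\colon P\to\g$ satisfying
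\begin{equation}\label{eq:killing}
d\hY+[\omega,\hY]=0 .
\end{equation}
In a chart, $\hY(g)=\Ad(g)^{-1}Y$. Thus $\hY$ is a submersion into a connected adjoint orbit $\mathcal O$. It defines an $F$-invariant section of $\g_M$ whose component in $TM$ is $X$.

\subsection{Making the generator central}

For a flow, condition \eqref{eq:hyp} can fail in the original model. We restore it by shrinking $G$.

\begin{prop}\label{prop:central}
Suppose that the set $E$ of Theorem \ref{B} has positive volume. Then $\mathcal O$ is a single $H$-orbit, and it contains an element $Y$ with $[Y,\theta Y]=0$. The stabilizers $G_Y$ and $H_Y$ are self-adjoint, and $\g=\g_Y+\h$. The set $P_Y=\hY^{-1}(Y)$ is a flow-invariant reduction of $P$ to $H_Y$, and $\omega$ restricts to an isomorphism from each of its tangent spaces onto $\g_Y$.
\end{prop}

\begin{proof}
Let $p$ be an adapted frame at a point of $E$, with associated $\lambda$. A bounded invariant section has exponent zero, so $\hY(p)\in\g^0=\h^0\oplus\q^0$. The space $\q^0$ is a $\theta$-stable line on which $B$ is nondegenerate. Since $\h^0$ preserves $B$, it acts trivially on this line. So $\q^0$ is central in $\g^0$, and $[\g^0,\g^0]\subset\h$.

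The nilpotent part of $\hY(p)$ lies in $[\g^0,\g^0]$, hence in $\h$. Let $Y_{\mathrm n}$ be the nilpotent part of the generator in a suitable chart. We have shown that $\Ad(g)^{-1}Y_{\mathrm n}\in\h$ for a set of $g$ of positive measure. By analyticity this holds on a whole component of $G$. So a conjugate of $Y_{\mathrm n}$ generates an ideal of $\g$ contained in $\h$. The action is effective, so $Y_{\mathrm n}=0$, and $\mathcal O$ consists of semisimple elements.

The $\h^0$-component of $\hY(p)$ is then semisimple. It lies in a Cartan subalgebra $\ft_H$ of $\h^0$, which contains $\lambda$ and is a Cartan subalgebra of $\h$. The centralizer of $\ft_H$ in $\g$ is the Cartan subalgebra $\ft_H\oplus\q^0$, and it contains $\hY(p)$. Up to $H$-conjugacy there are finitely many possibilities for $\ft_H$, and they may be taken $\theta$-stable. Moreover, $\mathcal O$ meets each Cartan subalgebra of $\g$ in a finite set.

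Therefore, over almost all of $E$, the map $\hY$ takes values in finitely many $H$-orbits, each containing an element $Y$ with $[Y,\theta Y]=0$. Since $\hY$ is a submersion, one of these orbits $\Ad(H)Y$ has positive measure in $\mathcal O$. So it is open in $\mathcal O$, and $\g=\g_Y+\h$.

For $U\in\p$, the function $t\mapsto|\Ad(\exp tU)Y|^2$ is convex. Its derivative at $0$ is a multiple of $B(U,[Y,\theta Y])=0$. So $Y$ has minimal norm in its $G$-orbit, and hence in its $H$-orbit. The orbit of a minimal vector under a self-adjoint group is closed \cite[Thm.~1.1]{BoL21}. As $\mathcal O$ is connected, $\Ad(H)Y=\mathcal O$.

If $k\exp U$ fixes $Y$, with $k\in K$ and $U\in\p$, the convex function above is constant on $[0,1]$. This forces $[U,Y]=0$. So $G_Y$ and $H_Y$ are self-adjoint. The statements on $P_Y$ follow from \eqref{eq:killing} and the transitivity of $H$ on $\mathcal O$.
\end{proof}

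We now replace $(G,H,P)$ by $(G_Y,H_Y,P_Y)$, and pass again to a finite cover to make $H$ and $P$ connected. The new model is an open subset of the old one, so $\h$ still contains no nonzero ideal of $\g$. From now on,
\[
Y\in\fz,\qquad Y\notin\h,\qquad \hY\equiv Y .
\]

\begin{proof}[Proof of Theorem \ref{B}]
At a point of $E$, the line $\q^0$ is spanned by the projection of $Y$. So $\g^0=\h^0\oplus\R Y$, and \eqref{eq:hyp} holds. There are finitely many types, and we may discard those which occur on a null subset of $E$. For each remaining type, either $\q^\pm=0$, or Theorem \ref{thm:hom} shows that $\q^\pm$ are $H$-invariant. The bundles $E^\pm=P\times_H\q^\pm$ are real analytic and invariant. By Lemma \ref{lem:met}, they are the unstable and stable Oseledets spaces at the points of that type.
\end{proof}

\subsection{Completeness of the horospherical fields}

For the rest of this section, $\phi^t$ is Anosov. Then $E$ has full volume. The unstable bundle is continuous, and it agrees almost everywhere with one of finitely many bundles $P\times_H\q^+$. Two such bundles are either equal or distinct at every point. Since $M$ is connected, a single type satisfies
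\[
E^{\mathrm u}=P\times_H\q^+,\qquad E^{\mathrm s}=P\times_H\q^-
\]
everywhere. Let $Z\in\fa$ and $\fl=\h\oplus\R Y$ be given by Theorem \ref{thm:hom}.

For $U\in\g$, write $p\exp(tU)$ for the local flow of the vector field on $P$ on which $\omega$ equals $U$. This flow is complete for $U\in\fl$, and $p\exp(tY)$ is the lift of $\phi^t$. If $p\exp(tY)=qh$ with $h\in H$, then $d\phi^t$ is represented by $\Ad(h)$ in the frames $p$ and $q$.

\begin{lem}\label{lem:complete}
The flow $p\exp(tU)$ is complete for every $U\in\q^+\cup\q^-$.
\end{lem}

\begin{proof}
By compactness there is $\varepsilon>0$ such that $q\exp(sU')$ is defined whenever $q\in P_K$, $|U'|\leq\varepsilon$ and $|s|\leq1$. Let $p\in P$ and $U\in\q^+$. Write $p\exp(-tY)=qh$ with $q\in P_K$. The backward flow contracts $E^{\mathrm u}$, so $|\Ad(h)U|\leq\varepsilon$ for large $t$. Then
\[
s\longmapsto q\exp\bigl(s\Ad(h)U\bigr)\,h\exp(tY),\qquad |s|\leq1,
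\]
is the integral curve of $U$ through $p$. Since $p$ and $U$ are arbitrary, the flow is complete. For $\q^-$, reverse time.
\end{proof}

\subsection{The Weyl reflection}

Let $\Sigma$ be the set of restricted roots of $(\g,\fa)$, extended by zero to $\fz$. Put $\Sigma_Z=\{\beta\in\Sigma\mid\beta(Z)>0\}$, so that $\q^+$ is the sum of the root spaces $\g_\beta$ with $\beta\in\Sigma_Z$. Let $\vartheta$ be the linear form on $\g$ with kernel $\h\oplus\q^+\oplus\q^-$ and $\vartheta(Y)=1$.

\begin{lem}\label{lem:weyl}
There is a root $\alpha\in\Sigma_Z$ such that $\Sigma_Z\subset\R\alpha$ and $\vartheta(\alpha^\vee)\neq0$. The simple ideal $\fs$ containing $\g_\alpha$ has real rank one.
\end{lem}

\begin{proof}
Let $\mathcal C\subset P$ be compact. By the Anosov property, there are $c,A>0$ with the following property. If
\[
p\exp(tY)=q\exp(b),\qquad p,q\in\mathcal C,\quad b\in\h\cap(\fa+\fz),
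\]
then
\begin{equation}\label{eq:return}
c|t|-A\leq\sign(t)\,\beta(b)\leq A(|t|+1)\qquad\text{for all }\beta\in\Sigma_Z .
\end{equation}

For each $\alpha\in\Sigma_Z$, choose $U\in\g_\alpha$ such that $(U,\alpha^\vee,-\theta U)$ is an $\mathfrak{sl}_2$-triple. By Lemma \ref{lem:complete},
\[
R_\alpha(p)=p\exp(U)\exp(\theta U)\exp(U)
\]
defines a diffeomorphism of $P$. It transforms $\omega$ by an inner automorphism of $\g$, which acts on $\fa+\fz$ as the reflection $s_\alpha$. Hence
\begin{equation}\label{eq:conj}
R_\alpha(p\exp W)=R_\alpha(p)\exp(s_\alpha W)\qquad\text{for }W\in\fa+\fz .
\end{equation}
Take $\mathcal C$ to be the union of $P_K$ and the finitely many sets $R_\alpha(P_K)$.

Let $t$ be large and positive. The Cartan decomposition of $H$ gives $p,q\in P_K$ and $b\in\fa_H$ with $p\exp(tY)=q\exp(b)$. By \eqref{eq:return}, every $\beta\in\Sigma_Z$ satisfies $\beta(b)\geq ct-A>0$.

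Choose a positive system for which $b$ is dominant. It contains $\Sigma_Z$, so every positive root is nonnegative on $Z$. Since $\Sigma_Z$ is not empty, some simple root $\alpha$ belongs to $\Sigma_Z$.

Apply \eqref{eq:conj} to $p\exp(tY-b)=q$, and use $s_\alpha b=b-\alpha(b)\alpha^\vee$. This gives
\[
R_\alpha(p)\exp(\tau Y)=R_\alpha(q)\exp(b'),
\]
where
\[
\tau=t+\alpha(b)\,\vartheta(\alpha^\vee),\qquad b'=s_\alpha b+\alpha(b)\,\vartheta(\alpha^\vee)\,Y\in\h .
\]
So \eqref{eq:return} applies to $(\tau,b')$. We have $\alpha(b')=-\alpha(b)\leq-ct+A$. For large $t$, this forces $|\tau|$ to be large and $\tau$ to be negative. In particular $\vartheta(\alpha^\vee)\neq0$, and $\beta(b')<0$ for every $\beta\in\Sigma_Z$.

If $\beta\in\Sigma_Z$ were not proportional to $\alpha$, then $s_\alpha\beta$ would be a positive root. We would get $\beta(b')=(s_\alpha\beta)(b)\geq0$, a contradiction. So $\Sigma_Z\subset\R\alpha$.

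If $\fs$ had rank at least two, there would be a simple root $\beta\neq\alpha$ such that $\alpha+\beta$ is a root. Since $\beta(Z)\geq0$, this root would lie in $\Sigma_Z$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have seen that $E^{\mathrm u}$ and $E^{\mathrm s}$ are real analytic.

The form $\vartheta$ is $H$-invariant and vanishes on $\h$, so it defines a one-form on $M$. This form has kernel $E^{\mathrm s}\oplus E^{\mathrm u}$ and satisfies $\vartheta(X)=1$. Its differential is $(U,U')\mapsto-\vartheta([U,U'])$, which vanishes on $X$. For $\beta,\beta'\in\pm\Sigma_Z$, it pairs $\g_\beta$ and $\g_{\beta'}$ trivially unless $\beta'=-\beta$. For $\beta\in\Sigma_Z$ and $0\neq U\in\g_\beta$, the bracket $[U,\theta U]$ is a nonzero multiple of $\alpha^\vee$. By Lemma \ref{lem:weyl}, $\vartheta([U,\theta U])\neq0$. So $\vartheta$ is a contact form with Reeb field $X$.

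The splitting and the form are determined by the flow, so they descend from the finite cover. This proves (1).

By Lemma \ref{lem:weyl}, $\q^\pm\subset\fs$. Every other simple ideal of $\g$ commutes with $\q^\pm$ and has no root space in $\q^\pm$, so it lies in $\fl$. It then lies in $[\fl,\fl]\subset\h$, and must be zero. Likewise $\fz\subset\h\oplus\R Y$ and $\fz\cap\h=0$, so $\fz=\R Y$. Recall that $\g$ now denotes the centralizer of $Y$ in the original algebra. Together with Proposition \ref{prop:central}, this proves (2).

The main theorem of \cite{BFL92} states that conclusion (3) holds for every smooth contact Anosov flow on a closed connected manifold whose stable and unstable bundles are smooth. By (1), it applies to $\phi^t$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Pseudo-Riemannian space forms}

After multiplying its metric by a nonzero constant, a manifold of constant nonzero curvature is modelled on the quadric
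\[
\{x\in\R^{p,q+1}\mid\langle x,x\rangle=-1\}=\mathrm O(p,q+1)/\mathrm O(p,q).
\]
Its isometries are the automorphisms of this structure.

\begin{proof}[Proof of Theorem \ref{D}]
By Proposition \ref{prop:central}, the generator $Y\in\mathfrak{so}(p,q+1)$ is semisimple and nonzero, and its centralizer has an open orbit in the quadric. The function $\langle Yx,Yx\rangle$ is constant on this orbit. Hence $Y^2=c\,\mathrm{Id}$ for some $c\neq0$.

Suppose that $c<0$. Then $\g_Y$ is a unitary algebra $\mathfrak u(a,b)$, and $\fl=\h_Y\oplus\R Y$ is $\mathfrak u(a,b-1)\oplus\mathfrak u(1)$. The center of $\fl$ acts on $\g_Y$ with purely imaginary eigenvalues. But it contains the element $Z$ of Theorem \ref{thm:hom}, which has nonzero real eigenvalues. This is a contradiction.

So $c>0$. The two eigenspaces of $Y$ are totally isotropic, of the same dimension $n$, and $\g_Y=\mathfrak{gl}(n,\R)$. Theorem \ref{A}(2) gives $n=2$. The quadric therefore lies in $\R^{2,2}$, and it is the anti-de Sitter space of dimension three.
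\end{proof}

Such flows do exist in dimension three. The geodesic flow of a closed hyperbolic surface preserves the metric induced by the Killing form of $\mathfrak{sl}(2,\R)$.

\subsection{The space $\SL(n,\R)/\SL(n-1,\R)$}

The quadric $\{\alpha(v)=1\}$ is also the homogeneous space $\GL^+(n,\R)/\GL^+(n-1,\R)$, which is of reductive type. The canonical flow is the action of the positive scalar matrices, so it is a flow of automorphisms with central generator. The tangent bundle of a manifold modelled on this space splits as
\[
\R X\oplus E_v\oplus E_\alpha ,
\]
where $E_v$ is tangent to the leaves $\{\alpha=\mathrm{const}\}$ and $E_\alpha$ is tangent to the leaves $\{v=\mathrm{const}\}$.

\begin{proof}[Proof of Theorem \ref{E}]
The centralizer of the generator is $\mathfrak{gl}(n,\R)$, whose semisimple part has real rank $n-1\geq2$. By Theorem \ref{A}(2), the flow is not Anosov.

Consider the points where zero is a simple exponent. By the proof of Theorem \ref{B}, at almost all of them the unstable space comes from an $\h$-invariant subspace $\q^+$ of dimension $n-1$. The modules defining $E_v$ and $E_\alpha$ are irreducible, nontrivial and not isomorphic. So the unstable and stable spaces are $E_v$ and $E_\alpha$, in some order.

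Since the structure group is $\SL(n,\R)$, the expression $\det(v,w_1,\dots,w_{n-1})$ defines a volume element on $E_v$. The flow multiplies it by $e^{nt}$. So $E_v$ is not stable, and it is the unstable space.
\end{proof}

\begin{rem}
Theorem \ref{A}(2) fails if one only asks for a compact hyperbolic non-wandering set. By Delarue--Monclair--Sanders \cite[Thm.~A]{DMS24}, every torsion-free projective Anosov subgroup of $\SL(n,\R)$ gives a manifold with this local model whose canonical flow is Axiom A.
\end{rem}

\end{document}
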